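\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\exc}{\mathrm{exc}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calP}{\mathcal{P}}

\begin{document}

\title{Capacitated $k$-Median in Low Dimension:\\
Short Proofs, and a Barrier for $k$-Means}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the approximation schemes of Cohen-Addad [SODA 2020] for
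clustering with hard capacities.

We give a short proof that capacitated $k$-median has a PTAS in $\R^2$,
with running time $n^{O(1/\eps)}$, and a QPTAS in doubling metrics. Both
come from one dynamic program, in which boxes need not agree on the flow
between them and pay for any disagreement in earth mover's distance.

The QPTAS was also claimed for sums of $p$th powers of distances with
$p>1$, which includes $k$-means. We do not reprove that part. We show
instead that it is false unless NP has randomized quasi-polynomial-time
algorithms: for every fixed $p>1$, the problem is NP-hard to approximate
within any constant below $1+2/e$, already in $\R^3$.
\end{abstract}

\section{Introduction}

In capacitated clustering one opens at most $k$ centers and assigns every
client to one of them, with at most $\eta$ clients per center. The goal is
to minimize the sum of the $p$th powers of the assignment distances; $p=1$
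gives $k$-median and $p=2$ gives $k$-means. The difficulty is to respect
both $k$ and $\eta$ exactly, as one must in applications such as
redistricting. For $k$-median in general metrics, the best known ratio is
$O(\log k)$~\cite{ABMMW19}. Constant ratios are known if one of the two
bounds may be exceeded by a factor
$1+\eps$~\cite{Li16,DemirciLi16,DaiLi26}.

Low dimension helps. Without capacities, doubling metrics admit
near-linear-time approximation schemes~\cite{CFS21}. With capacities,
Arora, Raghavan and Rao~\cite{ARR98} gave a quasi-polynomial-time scheme
for Euclidean $k$-median that slightly exceeds the capacities.
Cohen-Addad~\cite{CA20} stated two schemes with no violation: a PTAS for
$p=1$ in the plane, and a QPTAS for every $p\ge1$ in doubling metrics.
Recent work lists both as the state of the art~\cite{CMD26}, and we know
of no other proof of them.

The proof in~\cite{CA20} is long. It starts from an approximate solution,
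relocates the clients that a random decomposition cuts badly, and forces
the badly cut centers open. An intricate argument with flows and matchings
is used to show that this is affordable, and the procedure is then
iterated. We show that none of these steps is needed for $p=1$, and that
for $p>1$ no argument can replace them, barring a complexity collapse.

\subsection{Our Results}

\begin{definition}
An instance of \emph{capacitated $k$-clustering} with exponent $p\ge1$
consists of a metric space $(X,\dist)$, a finite multiset $\calC$ of
\emph{clients} in $X$, a finite set $\calA\subseteq X$ of
\emph{candidates}, and integers $k$ and $\eta$. A solution is a set
$C\subseteq\calA$ of at most $k$ \emph{centers} and a map
$\mu:\calC\to C$ that sends at most $\eta$ clients to each center. Its
cost is $\sum_{c\in\calC}\dist(c,\mu(c))^p$. The case $p=1$ is
\emph{capacitated $k$-median}.
\end{definition}

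We write $n=|\calC|+|\calA|$ and let $\opt$ be the optimal cost. Running
times omit a factor polynomial in the bit length of the input. As
in~\cite{CA20}, the algorithms are randomized. They always return a
feasible solution and achieve the stated ratio with probability at least
$1/2$, which repetition amplifies.

\begin{theorem}\label{thm:ptas}
Capacitated $k$-median in $\R^2$, under any $\ell_q$-metric, can be
approximated within a factor $1+\eps$ in time $n^{O(1/\eps)}$.
\end{theorem}

This is Theorem~1.1 of~\cite{CA20}, with the exponent $1/\eps^{O(1)}$
improved to $O(1/\eps)$. Next, recall that a metric has \emph{doubling
dimension} at most $d$ if each ball is covered by $2^d$ balls of half its
radius.

\begin{theorem}\label{thm:qptas}
Capacitated $k$-median in a metric of doubling dimension $d$ can be
approximated within a factor $1+\eps$ in time $n^{(\log n/\eps)^{O(d)}}$.
\end{theorem}

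Both proofs apply unchanged when each candidate has its own capacity.
Theorem~\ref{thm:qptas} is the case $p=1$ of Theorem~1.2 of~\cite{CA20},
which claims time $n^{((p/\eps)^p\log n)^{O(d)}}$ for all $p\ge1$. The
remaining cases of that claim meet the following obstacle.

\begin{theorem}\label{thm:hard}
For every fixed $p>1$ and $\gamma<1+2/e$, it is NP-hard to approximate
capacitated $k$-clustering with exponent $p$ within a factor $\gamma$,
even in Euclidean $\R^3$.
\end{theorem}

The space $\R^3$ has constant doubling dimension, and $3/2<1+2/e$. So the
claimed algorithm, for any one $p>1$ and $\eps=1/2$, would give
$\mathrm{NP}\subseteq\mathrm{BPTIME}(2^{\mathrm{polylog}\,n})$. Unless
this inclusion holds, Theorem~\ref{thm:qptas} covers every exponent for
which the claim is true.

\subsection{Techniques}

We use the randomly shifted quadtree of Arora~\cite{Arora98} and the
split-tree of Talwar~\cite{Talwar04}, with portals as in~\cite{ARR98}.
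Recording exactly the number of clients that use each portal of a box
gives a QPTAS for $p=1$. That argument is essentially standard, and we
include it because it takes only a few extra lines.

In the plane, a box has $O(\log n/\eps)$ portals, so polynomial time allows
only $O(1)$ bits per portal. The idea of compressing the counts to a
bounded number of bits per portal is due to Cohen-Addad~\cite{CA20}.
Compression is delicate because the rounded counts of a box must remain
consistent with those of its neighbors and children. Sitters~\cite{Sitters25}
faces the same issue in vehicle routing, and repairs the errors after
running the dynamic program.

\paragraph{Paying for inconsistency.}
We drop the consistency requirement. Each box announces a signed measure,
which describes the clients it exports and imports. It then pays the
transport norm (earth mover's distance) of the difference between its own
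measure and the sum of its children's. These differences telescope, so the
total payment bounds the cost of a feasible solution \emph{whatever the
boxes announce}. Splitting a transport cost along a quadtree in this manner
is familiar from geometric matching, see Indyk~\cite{Indyk07}.

Each box can now be rounded on its own. We sort the crossing points along
its boundary, cut them into $O(\log n/\eps)$ groups of equal size, and send
each group through one portal. This is the linear grouping used in bin
packing~\cite{FL81}. The outcome is described by one integer and a
\emph{monotone} sequence of portals, which takes $O(\log n/\eps)$ bits in
all.

\paragraph{Exponents above one.}
Along a dense chain of full centers, one surplus client can be passed on by
having each center hand a client to the next. For $p>1$ this is almost
free. In $\R^3$ such chains can realize any incidence structure, so the
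usual reduction from coverage to $k$-median~\cite{GK99} applies. Dense
curves in $\R^3$ were used in a similar way by de~Berg et
al.~\cite{dBNSWW10} for the traveling salesman problem with powered
distances.

\subsection*{Organization of the Paper}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:dp} gives the
dynamic program and Section~\ref{sec:struct} bounds its value. The QPTAS
and the PTAS follow in Sections~\ref{sec:qptas} and~\ref{sec:ptas}.
Section~\ref{sec:hard}, which is independent of the others, proves the
hardness result and identifies a step of~\cite{CA20} that fails for $p>1$.

\section{Preliminaries}\label{sec:prelim}

Until Section~\ref{sec:hard} we take $p=1$. Let $V$ be the set of points
occupied by clients or candidates. We assume that the instance is feasible,
$|V|\ge2$, $n\ge4$, $k\le n$ and $0<\eps<1$. We compute with exact
distances; approximating irrational distances within $1+\eps$ only turns
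the final ratio into $1+O(\eps)$.

A \emph{charge} is a finitely supported function $\sigma:X\to\Z$, and its
\emph{mass} is $\sum_x|\sigma(x)|$. We write $[x]$ for the unit charge at
$x$, and identify a multiset with the sum of its unit charges. The
\emph{transport norm} of $\sigma$ is
\[
  \|\sigma\|=\min\Big\{\sum_j\dist(x_j,y_j)\ :\
  \sigma=\sum_j\big([x_j]-[y_j]\big)\Big\},
\]
which is infinite if the values of $\sigma$ do not sum to $0$. Clearly
$\|\sigma+\tau\|\le\|\sigma\|+\|\tau\|$. If some $y_j$ equals some
$x_{j'}$, we can merge the two terms (or delete the term, if $j=j'$)
without increasing the sum. Hence $\|\sigma\|$ is the cost of a cheapest
perfect matching between the positive and negative parts of $\sigma$, and
is computable in time polynomial in the mass.

\subsection{Doubling Metrics and Decompositions}

A \emph{decomposition} is a sequence of partitions $\calP_0,\dots,\calP_H$
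of $V$, each refining the next, where $\calP_0$ consists of the singletons
and $\calP_H=\{V\}$. The parts of $\calP_i$ are the \emph{boxes} of level
$i$, and $\ell(B)$ denotes the level of box $B$. A set that occurs at
several levels counts as several boxes. The boxes form a tree, and we call
a box \emph{inner} if it is neither a leaf nor the root. A random
decomposition is \emph{$\beta$-separating} if, for all $x,y\in V$ and all
$i$,
\[
  \Pr[x\text{ and }y\text{ lie in different boxes of level }i]
  \le\beta\cdot\dist(x,y)/2^i .
\]
The next two standard facts are needed only for Theorem~\ref{thm:qptas}.
In both, the metric has doubling dimension at most $d$, where $d\ge1$.

\begin{fact}[\cite{GKL03}]\label{fact:net}
If $0<r\le D/2$, a set of diameter at most $D$ whose points are more than
$r$ apart has at most $(D/r)^{O(d)}$ points.
\end{fact}

\begin{fact}[\cite{Talwar04}]\label{fact:split}
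If the minimum distance in $V$ is $1$, one can sample in polynomial time an
$O(d)$-separating decomposition in which every box $B$ has diameter at most
$2^{\ell(B)+1}$ and at most $2^{O(d)}$ children.
\end{fact}

\section{A Dynamic Program over Decompositions}\label{sec:dp}

Fix a decomposition. We give each box a \emph{list} of charges.
\begin{itemize}
\item The list of the root contains only the zero charge.
\item If $w(v)$ clients lie at $v$, the list of the leaf $\{v\}$ contains
  the charges $(w(v)-\lambda)[v]$. The \emph{load} $\lambda$ ranges over
  $0,\dots,\min(\eta,n)$ if $v\in\calA$, and is $0$ otherwise.
\item The lists of the inner boxes are chosen in Sections~\ref{sec:qptas}
  and~\ref{sec:ptas}.
\end{itemize}
A \emph{labeling} picks a charge $\sigma_B$ from the list of each box $B$,
so that at most $k$ leaves have positive load. Its \emph{value} is
\begin{equation}\label{eq:value}
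  \sum_{B\text{ not a leaf}}\|\partial_B\|,
  \qquad\text{where}\qquad
  \partial_B=\Big(\sum_{B'\text{ child of }B}\sigma_{B'}\Big)-\sigma_B .
\end{equation}

\begin{lemma}\label{lem:dp}
Suppose that every box has at most $\Delta$ children, that every list has
at most $N$ charges, each of mass $n^{O(1)}$, and that some labeling has
finite value. Then in time $(nN)^{O(\Delta)}$ one can compute a feasible
solution whose cost is at most the minimum value of a labeling.
\end{lemma}

\begin{proof}
Let $T(B,\sigma,j)$ be the least contribution of the subtree of $B$
to~\eqref{eq:value}, given that $\sigma_B=\sigma$ and that exactly $j$
leaves of this subtree have positive load. At a leaf it is $0$ or $\infty$.
If $B$ has children $B_1,\dots,B_r$, then
\[
  T(B,\sigma,j)=\min\Big\{\|\sigma_1+\dots+\sigma_r-\sigma\|
  +\sum_{i=1}^rT(B_i,\sigma_i,j_i)\Big\},
\]
where $\sigma_i$ ranges over the list of $B_i$ and $j_1+\dots+j_r=j$. The
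best entry at the root with $j\le k$ gives a labeling of minimum value
within the stated time.

Let $\lambda(a)$ be the load of candidate $a$ in this labeling. In the sum
of all the $\partial_B$, the charge of each inner box cancels. Thus
\[
  \sum_B\partial_B=\sum_{c\in\calC}[c]-\sum_{a\in\calA}\lambda(a)[a],
\]
and by subadditivity this charge has norm at most the value of the
labeling. So the clients can be matched, at no greater cost, to
$\lambda(a)$ copies of each candidate $a$; coinciding points that cancel
are matched for free. A cheapest such matching uses at most $k$ centers and
respects the capacities.
\end{proof}

\section{Structural Result}\label{sec:struct}

It remains to find a cheap labeling. Fix an optimal assignment $\mu$. A box
$B$ \emph{cuts} a client $c$ if it contains exactly one of $c$ and
$\mu(c)$. Let $m(B)$ be the number of clients that $B$ cuts. We first give
the usual bound on the cuts, in a form that needs no assumption on the
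aspect ratio.

\begin{lemma}\label{lem:cuts}
Let $\Lambda=8\beta(\log_2n+6)$. With probability at least $1/2$, a
$\beta$-separating decomposition satisfies
$\sum_B2^{\ell(B)}m(B)\le\Lambda\cdot\opt$.
\end{lemma}

\begin{proof}
Consider a client $c$ with $\delta=\dist(c,\mu(c))>0$. It contributes
$2\cdot2^i$ to the sum for each level $i$ that separates $c$ from $\mu(c)$.
The levels with $2^i\le\beta\delta$ contribute at most $4\beta\delta$ in
total. There are at most $\log_2n+4$ levels with
$\beta\delta<2^i\le8n\beta\delta$, and each contributes at most
$2\beta\delta$ in expectation. Call the other levels \emph{high} for $c$.
Summing a geometric series, some high level separates $c$ from $\mu(c)$
with probability at most $1/(4n)$.

So with probability at least $3/4$, no client receives a contribution from
a high level. The remaining contributions have total expectation at most
$\Lambda\cdot\opt/4$, and Markov's inequality finishes the proof.
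\end{proof}

The boxes that cut $c$ are those on the tree path from the leaf of $c$ to
the leaf of $\mu(c)$, except for the top box of the path. Suppose that each
such box $B$ has a \emph{waypoint} $x_B(c)\in X$, where the waypoint of a
leaf $\{v\}$ is always $v$. Taken in the order of the path, the waypoints
form a \emph{route} from $c$ to $\mu(c)$. The waypoints are \emph{straight}
if the route of every client $c$ has length $\dist(c,\mu(c))$. Any choice
of waypoints defines the charges
\begin{equation}\label{eq:charge}
  \sigma_B=\sum_{c\in B,\ \mu(c)\notin B}[x_B(c)]
  \ -\sum_{c\notin B,\ \mu(c)\in B}[x_B(c)] .
\end{equation}

\begin{proposition}\label{prop:main}
Let straight waypoints be given. Suppose that the waypoints of each inner
box $B$ can be moved, by a total distance of at most
$\rho\,2^{\ell(B)}m(B)$, so that $\sigma_B$ belongs to the list of $B$.
Then some labeling has value at most
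$\opt+2\rho\sum_B2^{\ell(B)}m(B)$.
\end{proposition}

\begin{proof}
Make all the moves. Moving a waypoint by $x$ lengthens its route by at most
$2x$, so the total length of the routes is at most the stated bound.

The charges~\eqref{eq:charge} now form a labeling. Indeed, the root cuts no
client, and the leaf $\{v\}$ has charge $(w(v)-|\mu^{-1}(v)|)[v]$. To bound
the value, consider the contribution of a client $c$ to $\partial_B$, for a
box $B$ that is not a leaf.
\begin{itemize}
\item If $B$ contains only $c$, in its child $B'$, it is
  $[x_{B'}(c)]-[x_B(c)]$.
\item If $B$ contains only $\mu(c)$, in its child $B''$, it is
  $[x_B(c)]-[x_{B''}(c)]$.
\item If $c$ and $\mu(c)$ lie in different children $B'$ and $B''$ of $B$,
  it is $[x_{B'}(c)]-[x_{B''}(c)]$.
\item Otherwise it is zero.
\end{itemize}
These terms are the steps of the route of $c$, and each step occurs for
exactly one box. By the definition of the norm, $\sum_B\|\partial_B\|$ is
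at most the total length of the routes.
\end{proof}

From now on set $\rho=\eps/(2\Lambda)$. If the hypothesis of
Proposition~\ref{prop:main} holds, then by Lemma~\ref{lem:cuts} the
solution of Lemma~\ref{lem:dp} costs at most $(1+\eps)\opt$ with
probability at least $1/2$. For each theorem it therefore suffices to give
a decomposition, straight waypoints and short lists. The waypoints are used
only in the analysis.

\section{A QPTAS for Doubling Metrics -- Proof of
Theorem~\ref{thm:qptas}}\label{sec:qptas}

Scale the minimum distance in $V$ to $1$ and apply Fact~\ref{fact:split}.
The subspace $V$ has doubling dimension at most $\min(2d,\log_2n)$. Hence
$\Delta=2^{O(d)}$, and we may take $\beta=O(\log n)$, which gives
$1/\rho=O(\log^2n/\eps)$.

Let $x_B(c)$ be whichever of $c$ and $\mu(c)$ lies in $B$. These waypoints
are straight. The \emph{portals} of an inner box $B$ are a maximal subset
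of $B$ whose points are more than $\rho2^{\ell(B)}$ apart. By
Fact~\ref{fact:net} there are $(\log n/\eps)^{O(d)}$ of them. The list of
$B$ consists of all charges supported on its portals with values in
$[-n,n]$.

Each waypoint of $B$ is within $\rho2^{\ell(B)}$ of a portal, so
Proposition~\ref{prop:main} applies. The lists have size
$N=n^{(\log n/\eps)^{O(d)}}$, and Lemma~\ref{lem:dp} gives the running
time. \qed

\section{A PTAS for the Plane -- Proof of
Theorem~\ref{thm:ptas}}\label{sec:ptas}

\paragraph{The decomposition.}
Scale and translate so that the minimum $\ell_\infty$-distance in $V$ is
$1$ and $V\subseteq[0,2^{H-1})^2$. Draw $s$ uniformly from
$\{0,\dots,2^{H-1}-1\}$. The boxes of level $i$ are the nonempty
intersections of $V$ with the half-open squares
\[
  [a2^i-s,\,(a+1)2^i-s)\times[b2^i-s,\,(b+1)2^i-s),\qquad a,b\in\Z .
\]
Let $Q_B$ be the square of box $B$. This is a decomposition with
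$\Delta=4$. Consider two points of $V$ at distance $\delta\ge1$. In each
coordinate there are at most $\lceil\delta\rceil\le2\delta$ integers at
which a grid line would separate them. Each is a grid line of level $i<H$
with probability $2^{-i}$. So $\beta=4$ and $1/\rho=O(\log n/\eps)$.

\paragraph{The waypoints.}
Let an inner box $B$ cut $c$. Since $Q_B$ is convex, it meets the segment
from $c$ to $\mu(c)$ in an interval that contains exactly one endpoint of
the segment. Let $x_B(c)$ be the other end of this interval. It lies on the
boundary of $Q_B$. Along the tree path from $c$ to $\mu(c)$, the squares
that contain only $c$ grow, the squares that contain only $\mu(c)$ shrink,
and the former are disjoint from the latter. The waypoints thus appear in
order along the segment, so they are straight.

\paragraph{The lists.}
The following lemma is the only place where we round.

\begin{lemma}\label{lem:round}
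Let $Q$ be an axis-parallel square of perimeter $P$, and let $t\ge1$ be an
integer. There is an explicit family $\calF$ of at most $(n+1)4^t$
multisets, each of size at most $n$, such that any $m\le n$ points on the
boundary of $Q$ can be moved by a total distance of at most $2mP/t$ to form
a member of $\calF$.
\end{lemma}

\begin{proof}
Identify the boundary with $[0,P)$ by arc length, which bounds distances
from above. Place $t$ \emph{portals} at the multiples of $P/t$. For
$m\ge1$, let $g=\lceil m/t\rceil$. Sort the points and split them into
$r=\lceil m/g\rceil\le t$ consecutive groups, all of size $g$ except
possibly the last.

First move every group to its first point. At most $g-1$ points of a group
move, each by at most the span of the group, and the spans sum to at most
$P$. This costs at most $(g-1)P\le mP/t$. Then move every group to the last
portal at or before it, which costs at most $mP/t$ more.

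The result is determined by $m$ and by a nondecreasing sequence of $r$
portals. For each $m$ there are $\binom{t+r-1}{r}\le4^t$ such sequences.
Let $\calF$ consist of the multisets that they describe, together with the
empty multiset.
\end{proof}

Take $t=\lceil8/\rho\rceil=O(\log n/\eps)$. The list of an inner box $B$
consists of all differences of two members of the family $\calF$ for $Q_B$.
Apply Lemma~\ref{lem:round} separately to the two sums
in~\eqref{eq:charge}. This puts $\sigma_B$ in the list, and moves the
waypoints by a total distance of at most
\[
  2\,m(B)\cdot4\cdot2^{\ell(B)}/t\le\rho\,2^{\ell(B)}m(B).
\]
So Proposition~\ref{prop:main} applies. The lists have size
$N\le(n+1)^216^t=n^{O(1/\eps)}$, and Lemma~\ref{lem:dp} gives the running
time. \qed

\section{Hardness for $p>1$ -- Proof of
Theorem~\ref{thm:hard}}\label{sec:hard}

We reduce from maximum coverage.

\begin{theorem}[Feige~{\cite[Section~5]{Feige98}}]\label{thm:feige}
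Fix $\delta>0$. Given sets $S_1,\dots,S_M\subseteq\{1,\dots,m\}$ and an
integer $1\le\kappa\le M$, it is NP-hard to distinguish between the
following cases.
\begin{itemize}
\item \textbf{Yes:} some $\kappa$ of the sets cover all $m$ elements.
\item \textbf{No:} any $\kappa$ of the sets leave at least $(1/e-\delta)m$
  elements uncovered.
\end{itemize}
\end{theorem}

\paragraph{The instance.}
Each element $i$ and each set $S_j$ has a \emph{wire} in $\R^3$:
\begin{align*}
  E_i&=\{(3i,y,0):0\le y\le3M\},\\
  W_j&=\{(x,3j,3):0\le x\le3m\}\ \cup\
       \{(3i,3j,z):i\in S_j,\ 1\le z\le3\}.
\end{align*}
If $i\in S_j$, then $E_i$ and $W_j$ are at distance $1$. Any other two
wires are at distance at least $3$.

Let $1/h$ be an integer with $10mMh^{p-1}\le\delta$. Since $p>1$ is fixed,
$1/h$ can be taken polynomial in $mM$. The \emph{sites} are the points of
the wires that lie in $(h\Z)^3$. The wires have total length at most $8mM$,
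so the number $s$ of sites is at most $10mM/h$. Call $(3i,0,0)$ the
\emph{source} of $E_i$, and $(0,3j,3)$ the \emph{sink} of $W_j$.

The candidates are the sites. Set $\eta=3m$ and $k=s-M+\kappa$. Place
$\eta+1$ clients at each source, none at each sink, and $\eta$ at every
other site.

\begin{lemma}\label{lem:yes}
In the Yes case, $\opt\le(1+\delta)m$.
\end{lemma}

\begin{proof}
Open all sites except the sinks of the $M-\kappa$ sets outside the cover,
and start with every client assigned to its own site. For each element $i$,
choose a set $S_j\ni i$ of the cover. Consider the path of sites that runs
from the source of $E_i$ to $(3i,3j,0)$, jumps to $(3i,3j,1)$, and follows
$W_j$ to its sink. For every step $u\to v$ of this path, reassign to $v$ one
of the clients located at $u$. There are only $m\le\eta$ paths, so we can
use a different client each time.

Afterwards each open sink serves at most $m$ clients, and every other open
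site serves exactly $\eta$. A path has one step of length $1$ and at most
$s$ steps of length $h$. The cost is thus at most
$m(1+sh^p)\le(1+\delta)m$.
\end{proof}

\begin{lemma}\label{lem:no}
In the No case, $\opt\ge(1+2/e-2\delta)m$.
\end{lemma}

\begin{proof}
Fix a solution. The \emph{excess} $\exc(K)$ of a wire $K$ is the number of
clients on $K$ minus $\eta$ times the number of centers on $K$. At least
$\exc(K)$ clients of $K$ are served on other wires, and each pays at least
$1$. If some excess is at least $\eta=3m$, we are done, so assume not.

Then every $E_i$ has all its sites open and has excess $1$, and every $W_j$
has at most one closed site. Call $S_j$ \emph{chosen} if $W_j$ has no
closed site; otherwise $W_j$ has excess $0$. At least $M-\kappa$ sites are
closed, so at most $\kappa$ sets are chosen. Define
\[
  \phi(W_j)=\begin{cases}0&\text{if $S_j$ is chosen,}\\
  2&\text{otherwise,}\end{cases}
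  \qquad
  \phi(E_i)=\begin{cases}1&\text{if $i$ is in a chosen set,}\\
  3&\text{otherwise.}\end{cases}
\]
If $i\in S_j$, then $|\phi(E_i)-\phi(W_j)|=1$. All other pairs of wires are
at distance at least $3$. So a client on $K$ that is served on $K'$ pays at
least $\phi(K)-\phi(K')$. Summing over the clients and using $\phi\ge0$,
the cost is at least
\begin{align*}
  \sum_K\phi(K)\big(\#\text{clients on }K-\#\text{clients served on }K\big)
  &\ge\sum_K\phi(K)\exc(K)\\
  &=\sum_{i=1}^m\phi(E_i)\ \ge\ m+2(1/e-\delta)m .\qedhere
\end{align*}
\end{proof}

For small enough $\delta$, the ratio between the two bounds exceeds
$\gamma$. If the clients are required to be distinct points, perturb each
by an inverse-polynomial amount. The diameter is polynomial, so this can be
done while changing the cost of every solution by at most $\delta$.
Theorem~\ref{thm:hard} follows. \qed

\paragraph{Remark on the earlier argument.}
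Lemma~3.2 of~\cite{CA20}, derived from Proposition~4.1 there, concerns an
arbitrary solution $L$. It asserts that with probability $1-\eps$, the
badly cut centers of $L$ can keep all their clients in a solution of cost
$(1+O(\eps))\opt+O(\eps)\cost(L)$. A single wire contradicts this for
$p>1$.

Let $\eta=1$ and $k=t+1$. On a line, put clients at $0,\dots,t$, and
candidates at $1,\dots,t+1$ and at $a=-(2t)^{1/p}$. Sending every client
one step to the right costs $t+1$. Let $L$ send client $0$ to $a$ and leave
the others in place, at cost $2t$. Every split-tree separates two
consecutive integers at level $\log_2t-O(1)$. Near them, a run of
$r\ge t/\mathrm{polylog}\,t$ consecutive centers of $L$ is badly cut in the
sense of~\cite{CA20}. If these centers keep their clients, then some client
to their left must use $a$ or jump over the run. For large $t$ this costs
at least $\min(2t,r^p)=2t$, nearly twice the optimum.

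\end{document}
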